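# A canonical measure on representation varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulase and Penkava defined the volume of $\mathrm{Hom}(\Pi,G)$ from a presentation of $\Pi$. They stated that, for compact $G$ and under a smoothness hypothesis, it depends only on $\Pi$ and the deficiency of the presentation. We prove that the volume measure on the regular locus is independent of the presentation, at fixed deficiency, for every finitely presented group and every unimodular Lie group. No smoothness, finiteness or asphericity is assumed. The main step is that, for a torsion-free group of rational cohomological dimension at most two, no finite-dimensional determinant detects the Whitehead group. It also follows that the Reidemeister torsion of a finite 2-complex is determined by its fundamental group.

## 1. Introduction

Let $P=\langle a_1,\dots,a_k\mid q_1,\dots,q_r\rangle$ be a presentation of a group $\Pi$. The identification with $\Pi$ is part of the data. Its deficiency is $\operatorname{def}P=k-r$, and $\operatorname{def}\Pi$ is the maximum over all finite presentations. Let $G$ be a unimodular Lie group with a fixed Haar measure. The relators define a map $q:G^k\to G^r$ with $q^{-1}(1)=\mathrm{Hom}(\Pi,G)$.

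### Previous results

For compact $G$, Mulase and Penkava [MP] consider the push-forward $f_q=q_*(dx)$. When $f_q$ is $C^\infty$ near $1$, they call $f_q(1)$ the volume of $\mathrm{Hom}(\Pi,G)$. Their main theorem [MP, Theorems 0.2, 2.3, 2.6] states that two such presentations of equal deficiency give the same volume. Palesi [P, §3.2] deduces a version for measures from their lemmas, under the same hypotheses. These are the most general statements I know. They have two limitations.

First, the smoothness hypothesis fails even for surface groups. For $G=SU(2)$ of volume one and genus $g\ge2$,
$$f_q(w)\sin\vartheta=\sum_{n\ge1}n^{1-2g}\sin n\vartheta ,$$
where $e^{\pm i\vartheta}$ are the eigenvalues of $w$. The $(2g-2)$-nd derivative of this function jumps at $\vartheta=0$.

Second, the argument in [MP] treats only the case in which $1$ is a regular value, and it has a gap there. The step "$h_q(z,1)=h_{sb}(z,1)$" in the proof of their Theorem 2.3 assumes that two maps with the same regular fibre induce the same density on it. The maps $x$ and $2x$ show that this is false in general. For presentation maps, the two densities differ by the determinant of a matrix over $\mathbb Z\Pi$ in the adjoint representation. The whole problem is to control this determinant.

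Classical torsion theory [Mi] controls it when the presentation complexes are simple homotopy equivalent. This covers Andrews–Curtis moves, and aspherical presentations of groups with $\mathrm{Wh}(\Pi)=0$, such as the surface groups in Witten's work [Wi]. But even homotopy equivalent 2-complexes need not be simple homotopy equivalent [Me, Lu].

### New results

Let $U_q\subset G^k$ be the open set on which $q$ is a submersion. On the manifold $q^{-1}(1)\cap U_q$, take the quotient of the Haar density of $G^k$ by that of $G^r$. This is the fibre density used in [MP]. Extending it by zero gives a Borel measure $\nu_P$ on $\mathrm{Hom}(\Pi,G)$, whose total mass we call $\mathrm{Vol}(P)\in[0,\infty]$. By the implicit function theorem:

$$\text{for }\varphi\in C_c(U_q),\quad q_*(\varphi\,dx)\text{ has a continuous density, equal to }\textstyle\int\varphi\,d\nu_P\text{ at }1.\tag{1}$$

In particular, $\mathrm{Vol}(P)=f_q(1)$ when $G$ is compact and $1$ is a regular value.

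**Theorem A.** *Let $\Pi$ be any finitely presented group and $G$ any unimodular Lie group.*

1. *If $\operatorname{def}P=\operatorname{def}P'$, then $\nu_P=\nu_{P'}$.*
2. *If $\operatorname{def}P<\operatorname{def}\Pi$ and $\dim G>0$, then $\nu_P=0$.*

*Thus the presentations of maximal deficiency define one canonical measure on $\mathrm{Hom}(\Pi,G)$. It is invariant under $\mathrm{Aut}(\Pi)$ and under conjugation.*

Theorem A removes compactness and all regularity hypotheses. As far as I know, it is also the first complete proof in the regular-value case treated in [MP]. It follows from an algebraic identity. Let $J_q=(\partial q_i/\partial a_j)$ be the $r\times k$ Fox matrix over $\mathbb Z\Pi$.

**Theorem B.** *Let $q_1,\dots,q_r$ and $s_1,\dots,s_r$ have the same normal closure in a finitely generated free group, with quotient $\Pi$. There is $\gamma\in\pm\Pi$ with the following property. For every field $\mathbb F$ and every $\theta:\Pi\to GL_d(\mathbb F)$, each $rd\times rd$ minor of $\theta(J_s)$ equals $\det\theta(\gamma)$ times the corresponding minor of $\theta(J_q)$.*

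**Theorem C.** *Let $L$ be a torsion-free group with $\mathrm{cd}_{\mathbb Q}L\le2$, and let $A\in GL_r(\mathbb ZL)$. There is $\gamma\in\pm L$ such that $\det\theta(A)=\det\theta(\gamma)$ for every finite-dimensional representation $\theta$ of $L$ over every field.*

Theorem C would follow from the conjectured vanishing of $\mathrm{Wh}(L)$, which we neither assume nor prove. It fails for groups with torsion, as the unit $t+t^{-1}-1$ of $\mathbb Z[t]/(t^5-1)$ shows.

**Corollary D.** *Let $X,Y$ be finite connected 2-complexes with fundamental group $\Pi$ and Euler characteristic zero. Let $\theta:\Pi\to GL_d(\mathbb F)$. If $H_*(X;\theta)=0$, then $H_*(Y;\theta)=0$, and the Reidemeister torsions of $X$ and $Y$ agree in $\mathbb F^\times/\pm\det\theta(\Pi)$.*

Lens spaces show that this fails in dimension three.

Finally, we compare $\mathrm{Vol}(P)$ with $f_q$ when $1$ may be a critical value. Let $G$ be compact, and let $B_\varepsilon$ be the $\varepsilon$-ball about $1$ for a bi-invariant Riemannian metric. Put
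$$\mathrm{Vol}_\varepsilon(P)=|B_\varepsilon|^{-r}\,|q^{-1}(B_\varepsilon\times\dots\times B_\varepsilon)|.$$
This tends to $f_q(1)$ whenever $f_q$ is continuous near $1$. Call $P$ *tight* if $\mathrm{Vol}_\varepsilon(P)\to\mathrm{Vol}(P)<\infty$ as $\varepsilon\to0$.

**Theorem E.** *Let $G$ be compact.*

1. *If one presentation of $\Pi$ is tight, then all presentations of that deficiency are tight, with the same limit.*
2. *If $1$ is a regular value of $q$, then $P$ is tight.*
3. *Let $G$ be connected and semisimple with $|G|=1$, and let $\Sigma$ be a closed surface of Euler characteristic $\chi\le-2$. Every presentation of $\pi_1\Sigma$ of deficiency $1-\chi$ is tight. Its volume is $\sum_{\lambda\in\hat G}(\dim\lambda)^\chi$ if $\Sigma$ is orientable, and $\sum_{\lambda\in\hat G}\iota_\lambda^{2-\chi}(\dim\lambda)^\chi$ otherwise. Here $\iota_\lambda$ is the Frobenius–Schur indicator.*

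The series in (3) are the known ones for the standard presentation [Wi, MP].

One case allowed by the wording of [MP], though not treated by their argument, lies outside these results. If $f_q$ were smooth near $1$ for a non-tight presentation, then $f_q(1)$ would exceed $\mathrm{Vol}(P)$ by a contribution from the critical set. I know no such presentation, and I make no claim about that excess.

### Method and credits

Section 2 shows that every representation with vanishing twisted $H_2$ factors through a group to which Theorem C applies. It uses towers of infinite cyclic covers, as in Adams [A] and Howie [H]. It extends the obstruction of [O, Corollary 2.3], quoted in [BBMN], that a one-dimensional representation with vanishing twisted $H_2$ kills torsion. We do not use that result.

Sections 3–5 prove Theorem C. The use of centralizers follows Eckmann's work on the Bass conjecture [E], and Section 3 adapts the methods of [DD] for groups of dimension one. The invariant in Section 4 is modelled on the cyclotomic trace [BHM] and the Oliver–Taylor logarithm [Ol], but its construction is elementary.

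Besides textbook material, we use four published results.

* **Almost stability** [DD, Theorem III.8.5]. Let a group act on a set $E$ with finite stabilizers. Call two functions $E\to\mathbb Q$ equivalent if they agree outside a finite set. Any invariant equivalence class is, equivariantly, the vertex set of a tree on which the group acts without inversions.
* **Mahler's theorem** [Ma]. If $z\in\mathbb C_p$ is nonzero and algebraic over $\mathbb Q$, and $|z|_p<p^{-1/(p-1)}$, then $\exp z$ is transcendental.
* **Wall's theorem** [Wa], [Ol, Theorem 7.4]. For a finite group $Q$, the torsion subgroup of $K_1(\mathbb ZQ)/SK_1(\mathbb ZQ)$ is the image of $\pm Q$. That is, suppose $M\in GL_r(\mathbb ZQ)$ and $\det\theta(M)$ is a root of unity for all complex representations $\theta$. Then some $\gamma\in\pm Q$ satisfies $\det\theta(M)=\det\theta(\gamma)$ for all of them.
* **Brauer's theorems** [S, Theorems 20, 33]. Every complex character of a finite group is an integer combination of characters induced from one-dimensional characters of subgroups. The decomposition map onto the modular Grothendieck group is surjective.

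## 2. Reduction to a two-dimensional group

**Lemma 2.1.** *Let $X$ be a finite connected 2-complex. Let $V$ be a local system on $X$ of finite rank $d\ge1$ over a field $\mathbb F$, with $H_2(X;V)=0$. Let $Y$ be a finite connected complex with $b_1(Y)=0$. Then every map $Y\to X$ factors up to homotopy through a finite connected complex $Z$ such that $b_1(Z)=0$, $H_2(Z;\mathbb Z)=0$, and the pull-back of $V$ to $Z$ is trivial.*

*Proof.* We may assume that the complexes and the map are simplicial. We write $V$ also for its pull-backs. Among complexes of dimension at most two, vanishing of $H_2(\,\cdot\,;V)$ passes to subcomplexes.

Consider simplicial factorizations $Y\to Z\to X$ with $Y\to Z$ surjective, $\dim Z\le2$ and $H_2(Z;V)=0$. The image of $Y$ in $X$ gives one. Since $Z$ has no more vertices than $Y$, we can choose $Z$ with as many vertices as possible.

Suppose $b_1(Z)>0$, and let $\hat Z\to Z$ be a connected infinite cyclic cover. The second boundary map of $C_*(\hat Z;V)$ is a matrix over $\mathbb F[t^{\pm1}]$. At $t=1$ it specializes to the injective boundary map of $Z$. A maximal minor is therefore nonzero, and $H_2(\hat Z;V)=0$.

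Since $b_1(Y)=0$, the map $Y\to Z$ lifts to $\hat Z$. Its image $Z'$ gives another factorization of the required kind. By maximality, the simplicial surjection $Z'\to Z$ is bijective on vertices, so it is an isomorphism. The cover then has a section, which is impossible. Hence $b_1(Z)=0$.

Computing the Euler characteristic in two ways gives
$$d\,(1+b_2(Z))=\dim H_0(Z;V)-\dim H_1(Z;V)\le d.$$
So $b_2(Z)=0$, and the free abelian group $H_2(Z;\mathbb Z)$ vanishes. Also $\dim H_0(Z;V)=d$, which means that $V$ is trivial on $Z$. ∎

Let $K$ be the union of the finitely generated subgroups of $\Pi$ that have finite abelianization. Two such subgroups generate a third, so $K$ is a normal subgroup. Put $L=\Pi/K$. If $g^n$ lies in such a subgroup $H$, with $n\ge1$, then $\langle g,H\rangle$ also has finite abelianization. Hence $L$ is torsion-free.

Call $\theta:\Pi\to GL_d(\mathbb F)$, with $d\geq1$, *$q$-regular* if $\theta(J_q)$ has rank $rd$. Equivalently, $H_2(X;\theta)=0$ for the presentation complex $X$.

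**Proposition 2.2.** *Suppose $\theta$ is $q$-regular. Then $\theta$ factors through $L$, and $\mathrm{cd}_{\mathbb Q}L\le2$. Moreover, if $\bar J_q$ is the image of $J_q$ over $\mathbb ZL$, then $v\mapsto v\bar J_q$ is injective on $(\mathbb ZL)^r$.*

*Proof.* Let $X_K\to X$ be the cover with fundamental group $K$, and let $Y_0\subset X_K$ be a finite connected subcomplex. The image of $\pi_1Y_0$ lies in a finitely generated subgroup $H\le K$ with finite abelianization.

Wedge finitely many circles onto $Y_0$, and map them to $X_K$ so that the fundamental group maps onto $H$. Because $H^{\rm ab}$ is finite, we can then kill $b_1$ by attaching finitely many discs along loops that are null-homotopic in $X_K$. So the inclusion of $Y_0$ extends to a map $Y\to X_K$, with $Y$ finite and connected and $b_1(Y)=0$.

Apply Lemma 2.1 to the composite $Y\to X$. The image of $\pi_1Z$ has finite abelianization, so it lies in $K$. By homotopy lifting, $Y\to X_K$ therefore factors up to homotopy through a lift $Z\to X_K$. Hence $\theta$ is trivial on $\pi_1Y_0$, and $H_2(Y_0;\mathbb Z)\to H_2(X_K;\mathbb Z)$ is zero.

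As $Y_0$ was arbitrary, $\theta(K)=1$ and $H_2(X_K;\mathbb Z)=0$. The latter is the injectivity assertion. Also $H_1(X_K;\mathbb Q)=K^{\rm ab}\otimes\mathbb Q=0$. So $C_*(X_K;\mathbb Q)$ is a free $\mathbb QL$-resolution of $\mathbb Q$ of length at most two. ∎

## 3. Centralizers

In Sections 3–5, $L$ is any torsion-free group with $\mathrm{cd}_{\mathbb Q}L\le2$. These conditions pass to subgroups.

**Lemma 3.1.** *Let $p$ be prime, and let $g\in L$ not be a $p$-th power. There is a homomorphism $\phi$ from the centralizer $C$ of $g$ to the additive group $\mathbb Z_{(p)}$ with $\phi(g)=1$.*

*Proof.* The subgroup $\langle g\rangle$ is infinite cyclic and central in $C$. Put $\bar C=C/\langle g\rangle$. Take a projective $\mathbb QC$-resolution
$$0\to P_2\to P_1\to P_0\to\mathbb Q\to0.$$
Its $\langle g\rangle$-coinvariants $\bar P_i$ are projective $\mathbb Q\bar C$-modules. They form a complex with homology $H_*(\langle g\rangle;\mathbb Q)$, on which $\bar C$ acts trivially. So there is an exact sequence
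$$0\to\bar P_2\to\ker(\bar P_1\to\bar P_0)\to\mathbb Q\to0 .$$
Adding a suitable projective module to the first two terms gives
$$0\to\mathcal F\to M\to\mathbb Q\to0,$$
where $\mathcal F$ is free and $M$ embeds in a free module. Let $W\subset M$ be the preimage of $1$. It is a $\bar C$-invariant coset of $\mathcal F$. Its points have finite stabilizers, because they are nonzero elements of a free module.

Identify $\mathcal F$ with the finitely supported functions $E\to\mathbb Q$, where $E$ is a free $\bar C$-set. The module $\mathbb Q^E$ of all functions is injective, being the $\mathbb Q$-dual of a free module. So the inclusion $\mathcal F\to\mathbb Q^E$ extends to $M$. The extension maps $W$ bijectively and equivariantly onto a coset of $\mathcal F$ in $\mathbb Q^E$. By almost stability, $W$ is the vertex set of a $\bar C$-tree.

Let $C$ act on this tree. Every vertex or edge stabilizer contains $\langle g\rangle$ with finite index. Being torsion-free, it is infinite cyclic. The index is prime to $p$, since $g$ is not a $p$-th power.

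Each stabilizer therefore has a unique homomorphism to $\mathbb Z_{(p)}$ sending $g$ to $1$. By uniqueness and the centrality of $g$, these homomorphisms are compatible with inclusion and conjugation. By the Bass–Serre presentation of $C$, they extend to $C$, with all stable letters sent to $0$. ∎

Let $S$ be a conjugation-invariant subset of a group $\Gamma$. A *length function* on $S$ with values in a commutative ring $R$ is a map $\psi:S\times\Gamma\to R$ satisfying
$$\psi(x,gh)=\psi(x,g)+\psi(g^{-1}xg,h),\qquad\psi(x,x)=1.\tag{2}$$

**Corollary 3.2.** *A conjugation-invariant set $S\subset L$ containing no $p$-th power has a length function with values in $\mathbb Z_{(p)}$.*

*Proof.* Treat each conjugacy class separately. Choose a representative $x_0$, with $\phi$ as in Lemma 3.1. For each $x$ in the class choose $y_x$ with $x=y_x^{-1}x_0y_x$. The element $y_x\,g\,y_{g^{-1}xg}^{-1}$ centralizes $x_0$, and
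$$\psi(x,g)=\phi\big(y_x\,g\,y_{g^{-1}xg}^{-1}\big)$$
satisfies (2). ∎

## 4. A congruence for invertible matrices

Fix a prime power $m=p^N$ with $N\ge1$, and put $R=\mathbb Z/m$. Call a subset $S$ of a group $\Gamma$ *admissible* if it is conjugation-invariant and contains no $p$-th power. In particular $1\notin S$. For $A\in GL_r(R\Gamma)$, write $A=\sum_gA_gg$ and $B=A^{-1}=\sum_hB_hh$, with $A_g,B_h\in M_r(R)$.

**Lemma 4.1.** *There are elements $I_S(A)\in R$, defined for all groups $\Gamma$, admissible $S\subset\Gamma$ and $A\in GL_r(R\Gamma)$, with the following properties.*

1. *If $\pi:\Gamma\to\Gamma'$ is a homomorphism and $S'\subset\Gamma'$ is admissible, then $I_{\pi^{-1}S'}(A)=I_{S'}(\pi A)$.*
2. *If $\psi$ is an $R$-valued length function on $S$, then*
$$I_S(A)=\sum_{gh\in S}\operatorname{tr}(A_gB_h)\,\psi(gh,g).$$

*Proof.* Let $\Omega$ be the set of tuples $x=(x_1,\dots,x_m)\in\Gamma^m$ whose product lies in $S$. The cyclic group $C_m$ acts on $\Omega$ through the shift $(\sigma x)_{i+1}=x_i$, with indices modulo $m$. A tuple fixed by the subgroup of order $p$ would have a $p$-th power as its product. So the action is free, and there is a *marking*: a function $c:\Omega\to R$ with $c(\sigma x)=c(x)+1$.

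Let $\Xi$ be the set of tuples $\xi=(g_1,h_1,\dots,g_m,h_m)$ whose product lies in $S$. Let $C_m$ act by shifting the pairs $(g_i,h_i)$. Define
$$w(\xi)=\operatorname{tr}(A_{g_1}B_{h_1}\cdots A_{g_m}B_{h_m}),$$
$$\alpha\xi=(g_1h_1,\dots,g_mh_m),\qquad\beta\xi=(h_1g_2,\dots,h_mg_1).$$
The function $w$ is invariant and finitely supported. The maps $\alpha,\beta:\Xi\to\Omega$ are equivariant, so $C_m$ acts freely on $\Xi$. Set
$$I_S(A)=\sum_{[\xi]\in\Xi/C_m}w(\xi)\,\big(c(\alpha\xi)-c(\beta\xi)\big).$$

*Independence of the marking.* Two markings differ by an invariant function $\delta$. Since the actions are free,
$$\sum_{[\xi]}w(\xi)\,\delta(\alpha\xi)=\sum_{[x]\in\Omega/C_m}\delta(x)\,\operatorname{tr}\big((AB)_{x_1}\cdots(AB)_{x_m}\big).$$
Every term on the right vanishes, because $AB=1$ and some $x_i\ne1$. The same argument applies to $\beta$, using $BA=1$.

*Property 1.* Use a marking pulled back from $\Omega'$. For each $\xi'\in\Xi'$, the sum of $w(\xi)$ over the preimages of $\xi'$ is the weight of $\xi'$ for the matrix $\pi A$. Since the actions are free, the two sums over orbits agree.

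*Property 2.* In a tuple $(y_1,\dots,y_n)$ with product in $S$, give the $i$-th entry the length
$$\ell(y_i)=\psi(y_iy_{i+1}\cdots y_ny_1\cdots y_{i-1},\,y_i).$$
By (2), lengths add when cyclically adjacent entries are multiplied, and the total length is $1$. Hence $c(x)=\sum_{i\in\mathbb Z/m}i\,\ell(x_i)$ is a marking. For this marking,
$$c(\alpha\xi)-c(\beta\xi)=\sum_ii\,\big(\ell(g_i)+\ell(h_i)\big)-\sum_ii\,\big(\ell(h_i)+\ell(g_{i+1})\big)=\sum_i\ell(g_i).$$
The last sum is the sum of the lengths of the first entries of the $m$ tuples in the orbit of $\xi$. Therefore
$$I_S(A)=\sum_{\xi\in\Xi}w(\xi)\,\psi(g_1h_1\cdots g_mh_m,\,g_1).$$
Group the terms according to $g=g_1$ and $h=h_1g_2\cdots h_m$. The identity $B(AB)^{m-1}=B$ gives the stated formula. ∎

We now compute this invariant for a finite cyclic quotient in two ways, through two different groups mapping onto it.

**Proposition 4.2.** *Let $\pi:L\to Q=\langle t\rangle$ be a surjection onto a cyclic group of finite order $n$, and let $p$ be a prime dividing $n$. Let $A\in GL_r(\mathbb ZL)$ and $u=\det\pi(A)\in(\mathbb ZQ)^\times$. Choose $e\ge1$ with $u^e\equiv1\pmod{p^2}$, and write*
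$$v=\log u^e=\sum_{j\bmod n}v_jt^j\in p^2\,\mathbb Z_pQ .$$
*Then $v_j\in\mathbb Q$ whenever $p\nmid j$.*

*Proof.* Fix $j$ prime to $p$. Then $\{t^j\}$ and $S=\pi^{-1}(t^j)$ are admissible. Take $\psi$ from Corollary 3.2, put $B=A^{-1}$, and form the finite sum
$$\Psi=\sum_{gh\in S}\operatorname{tr}(A_gB_h)\,\psi(gh,g)\in\mathbb Z_{(p)}.$$
Fix $m=p^N$, reduce coefficients to $R=\mathbb Z/m$, and write $I=I_{\{t^j\}}$. Lemma 4.1 gives
$$I(\pi A)=\Psi\bmod m.\tag{3}$$

Let $\tilde Q=\langle\tau\rangle$ be cyclic of order $nm$, mapping to $Q$ by $\tau\mapsto t$. The kernel of $R\tilde Q\to RQ$ is generated by $\tau^n-1$. This element is nilpotent, since its $m$-th power is divisible by $p$. So every lift $\tilde M$ of an invertible matrix $M$ over $RQ$ is invertible.

The preimage of $t^j$ in $\tilde Q$ has the length function $(\tau^i,\tau^a)\mapsto a/i\in R$. Define a derivation $D$ of $R\tilde Q$ and a linear form $\Lambda$ by
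$$D\tau^a=a\tau^a,\qquad\Lambda\Big(\sum_{i\bmod nm} x_i\tau^i\Big)=\sum_{i\equiv j\ (\mathrm{mod}\ n)}\frac{x_i}{i}.$$
Lemma 4.1 and Jacobi's formula give
$$I(M)=\Lambda\big(\operatorname{tr}(D\tilde M\cdot\tilde M^{-1})\big)=\Lambda\Big(\frac{D\det\tilde M}{\det\tilde M}\Big).\tag{4}$$
Hence $I(M)=I(\det M)$, and $I$ is a homomorphism $(RQ)^\times\to R$. By (3), $I(u^e)=e\Psi\bmod m$.

Lift $v$ to $\tilde v=p^2y$ with $y\in\mathbb Z_p\tilde Q$. Then $\exp\tilde v=\sum_i(p^{2i}/i!)\,y^i$ lifts $u^e$. The coefficients $p^{2i}/i!$ lie in $\mathbb Z_p$ and tend to zero. Modulo $m$ we may therefore differentiate term by term, obtaining $D\exp\tilde v=(\exp\tilde v)\,D\tilde v$. Now (4) gives
$$I(u^e)=\Lambda(D\tilde v)=v_j\bmod m .$$
So $v_j\equiv e\Psi\pmod{p^N}$ for every $N$. Thus $v_j=e\Psi\in\mathbb Q$. ∎

## 5. Proof of Theorem C

Let $H\le L$ have finite index. The matrix $A$ acts on $(\mathbb ZL)^r$, which is a free right $\mathbb ZH$-module. This gives an invertible matrix $A^H$ over $\mathbb ZH$. For every finite-dimensional representation $\eta$ of $H$,
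$$\det(\mathrm{Ind}_H^L\eta)(A)=\det\eta(A^H).\tag{5}$$

**Step 1.** *If $\eta:L\to\bar{\mathbb Q}^\times$ has finite order $n$, then $\det\eta(A)$ is a root of unity.*

We use induction on $n$, for all $L$ and $A$ at once. If $n=1$, the determinant is a unit of $\mathbb Z$.

Otherwise choose a prime $p\mid n$ and an embedding $\bar{\mathbb Q}\subset\mathbb C_p$. Apply Proposition 4.2 to $Q=L/\ker\eta$. For a character $\kappa$ of $Q$ with $\kappa^p=1$, put
$$z=(\eta\kappa)(v)-\eta(v)=\sum_{p\nmid j}v_j\,\eta(t^j)\big(\kappa(t^j)-1\big).$$
Then $z$ is algebraic and $|z|_p\le p^{-2}$. The number
$$\exp z=\big((\eta\kappa)(u)/\eta(u)\big)^e$$
is also algebraic. Mahler's theorem forces $z=0$, so $(\eta\kappa)(u)^e=\eta(u)^e$.

Let $H$ be the preimage of $\langle t^p\rangle$. Then $\mathrm{Ind}_H^L(\eta|_H)=\bigoplus_{\kappa^p=1}\eta\kappa$. By (5),
$$\eta(u)^{pe}=\big(\det\eta|_H(A^H)\big)^e .$$
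The character $\eta|_H$ has order $n/p$, so the right side is a root of unity by induction. Hence so is $\eta(u)=\det\eta(A)$.

**Step 2.** *Finite quotients.*

Let $Q$ be a finite quotient of $L$. By Brauer induction, (5) and Step 1, $\det\theta(A)$ is a root of unity for every complex representation $\theta$ of $Q$. Wall's theorem gives $\gamma_Q\in\pm Q$ with $\det\theta(A)=\det\theta(\gamma_Q)$ for all such $\theta$.

**Step 3.** *A single $\gamma$.*

Replace $L$ by the subgroup generated by the supports of $A$ and $A^{-1}$, so that $L$ is finitely generated. Let $u_0$ be the determinant of the image of $A$ over $\mathbb ZL^{\rm ab}$. Choose a finite quotient of $L^{\rm ab}$ into which the support of $u_0$ injects. By Step 2, the image of $u_0$ there is plus or minus a group element. Hence $u_0$ is the image of some $\gamma\in\pm L$.

Multiply the first row of $A$ by $\gamma^{-1}$. We may then assume $u_0=1$, and we must show that $\det\theta(A)=1$ for all $\theta$.

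For any finite quotient $Q$, every one-dimensional character now takes the value $1$ on $\gamma_Q$. So $\gamma_Q$ has positive sign and lies in $[Q,Q]$. Thus $\det\theta(A)=1$ for all representations of $Q$ in characteristic zero.

**Step 4.** *Arbitrary fields.*

The function $\theta\mapsto\det\theta(A)$ is multiplicative in exact sequences and commutes with reduction of lattices. A representation over a finite field factors through a finite quotient. By surjectivity of the decomposition map, it satisfies $\det\theta(A)=1$.

A general $\theta$ takes values in $GL_d(\mathcal O)$ for some finitely generated subring $\mathcal O$ of the field. The maximal ideals of $\mathcal O$ have finite residue fields, so $\det\theta(A)-1$ lies in all of them. Their intersection is zero. ∎

## 6. Proofs of Theorems B and A and of Corollary D

**Proof of Theorem B.** Each $s_i$ is a product of conjugates of the $q_j^{\pm1}$, and conversely. Fox differentiation gives $A,B\in M_r(\mathbb Z\Pi)$ with
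$$J_s=AJ_q,\qquad J_q=BJ_s .$$
So $\theta(J_s)$ and $\theta(J_q)$ always have the same rank. If $\theta$ is not $q$-regular, all the minors in question vanish. If no $q$-regular representation exists, take $\gamma=1$.

Otherwise Proposition 2.2 applies to both presentations, with the same group $L=\Pi/K$. Over $\mathbb ZL$ we have
$$(\bar B\bar A-1)\bar J_q=0,\qquad(\bar A\bar B-1)\bar J_s=0.$$
By the injectivity in Proposition 2.2, $\bar A\in GL_r(\mathbb ZL)$. Apply Theorem C to $\bar A$, and lift the resulting element to $\gamma\in\pm\Pi$. Every $q$-regular $\theta$ factors through $L$, so it satisfies
$$\det\theta(A)=\det\theta(\gamma).\tag{6}$$
The theorem follows from $\theta(J_s)=\theta(A)\theta(J_q)$. ∎

**Proof of Theorem A.** If $\dim G=0$, then $\nu_P$ is counting measure multiplied by $|\{1\}|^{\operatorname{def}P}$, and the theorem is clear. Let $d=\dim G>0$.

Adding a generator $b$ and a relator $b\,w(a)^{-1}$ changes neither the deficiency nor the measure. Indeed, $(x,y)\mapsto(x,y\,w(x)^{-1})$ is a measure-preserving diffeomorphism of $G^{k+1}$ that turns the new presentation map into $q\times\mathrm{id}$.

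Given $P$ and $P'$, add the generators of each to the other in this way. We may then assume that they have the same generating family in $\Pi$. Their relators $q_1,\dots,q_r$ and $s_1,\dots,s_{r'}$ then have the same normal closure.

Trivialize tangent bundles by right translation. The logarithmic derivative $\dot w\,w^{-1}$ of a word obeys the Fox product rule. So at $\rho\in\mathrm{Hom}(\Pi,G)$, with $\theta=\mathrm{Ad}\circ\rho$, we have
$$dq_\rho=\theta(J_q),\qquad ds_\rho=\theta(J_s).$$

Suppose $r=r'$, and let $\omega$ be the volume element of $T_1G^r$. Up to a common constant, the coefficients of $dq_\rho^*\omega$ and $ds_\rho^*\omega$ are the $rd\times rd$ minors of these two matrices. Unimodularity gives $|\det\theta(\gamma)|=1$. By Theorem B,
$$ds_\rho^*\omega=\pm\,dq_\rho^*\omega\qquad\text{for every }\rho\in\mathrm{Hom}(\Pi,G).$$
Thus $q$ and $s$ are submersive at the same representations and induce the same fibre density there. This proves part 1.

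Suppose $r>r'$. Then $J_q=BJ_s$ for an $r\times r'$ matrix $B$, so $dq_\rho$ has rank at most $r'd<rd$ for every $\rho$. This proves part 2.

Composing the identification with $\Pi$ by an automorphism gives another presentation of the same deficiency. So part 1 implies $\mathrm{Aut}(\Pi)$-invariance. Conjugation preserves both Haar measures and commutes with $q$, so it preserves $\nu_P$. ∎

**Proof of Corollary D.** Every finite connected 2-complex is simple homotopy equivalent to a presentation complex. Adding a generator and relator as above is an elementary expansion. So we may take $X$ and $Y$ to be the complexes of presentations $q$ and $s$ with the same generators. They have equally many relators, since their Euler characteristics agree.

The twisted chain complexes have the same first boundary map. Their second boundary maps are $\theta(J_q)$ and $\theta(A)\theta(J_q)$. Since $H_2(X;\theta)=0$, equation (6) applies. The two complexes thus differ by a change of basis in degree two, with determinant $\det\theta(\gamma)\in\pm\det\theta(\Pi)$. ∎

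## 7. Proof of Theorem E

Let $T_\varepsilon(q)=q^{-1}(B_\varepsilon\times\dots\times B_\varepsilon)$. Let $\nu_\varepsilon$ be the restriction of $|B_\varepsilon|^{-r}dx$ to this set, so that its mass is $\mathrm{Vol}_\varepsilon(P)$. By (1), $\int\varphi\,d\nu_\varepsilon\to\int\varphi\,d\nu_P$ for all $\varphi\in C_c(U_q)$. In particular,
$$\liminf_{\varepsilon\to0}\mathrm{Vol}_\varepsilon(P)\ge\mathrm{Vol}(P).\tag{7}$$
Put $\Delta=q^{-1}(1)\setminus U_q$. We claim that $P$ is tight if and only if

$$\text{for every }\delta>0\text{ there is an open }O\supset\Delta\text{ with }\limsup_{\varepsilon\to0}\nu_\varepsilon(O)<\delta.\tag{8}$$

If $P$ is tight, choose $\varphi\in C_c(U_q)$ with $0\le\varphi\le1$ and $\int\varphi\,d\nu_P>\mathrm{Vol}(P)-\delta$. Then $O=G^k\setminus\operatorname{supp}\varphi$ works.

Conversely, given $O$, choose $\varphi\in C_c(U_q)$ with $0\le\varphi\le1$ and $\varphi=1$ near the compact set $q^{-1}(1)\setminus O$. For small $\varepsilon$, compactness gives $T_\varepsilon(q)\subset O\cup\{\varphi=1\}$. Hence
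$$\limsup_{\varepsilon\to0}\mathrm{Vol}_\varepsilon(P)\le\int\varphi\,d\nu_P+\delta.$$
The right side is finite and at most $\mathrm{Vol}(P)+\delta$. Together with (7), this proves the claim.

*Part 1.* Adding a generator and relator as in Section 6 changes neither $\mathrm{Vol}_\varepsilon$ nor $\mathrm{Vol}$. So assume that $q$ and $s$ have the same generators and equally many relators. They have the same set $\Delta$.

For some integer $c$, each $q_i$ is a product of at most $c$ conjugates of the $s_j^{\pm1}$. Thus $T_\varepsilon(s)\subset T_{c\varepsilon}(q)$. Since $|B_{c\varepsilon}|/|B_\varepsilon|$ is bounded, condition (8) for $q$ implies it for $s$. The limits agree by Theorem A.

*Part 2.* Take $O=\emptyset$ in (8).

*Part 3.* By part 1 it suffices to treat the standard presentation. By the Frobenius–Schur expansions [MP, Proposition 3.1, Theorem 4.2], the words $[a,b]$ and $a^2b^2$ push Haar measure forward to
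$$\sum_\lambda\frac{\chi_\lambda}{\dim\lambda}\qquad\text{and}\qquad\sum_\lambda\frac{\iota_\lambda^2\,\chi_\lambda}{\dim\lambda}.$$
Weyl's formula gives $\dim\lambda\ge\prod_i(m_i+1)$, where the $m_i$ are the coordinates of the highest weight in the basis of fundamental weights. So both densities lie in $L^2(G)$.

Since $\chi\le-2$, the standard relator is a product $q'q''$ of words in disjoint letters, with $L^2$ densities $f'$ and $f''$. Hence $f_q=f'*f''$ is continuous. By Schur orthogonality, $f_q(1)$ is the stated series.

It remains to check (8). The critical set of $q'$ is null, by Sard's theorem and the absolute continuity of $q'_*dx$. Let $O'$ be an open neighbourhood of it, and put $O=O'\times G^{k''}$, where $k''$ is the number of letters of $q''$. Then $O\supset\Delta$.

Let $h$ be the density of $q'_*(1_{O'}dx)$. Then $0\le h\le f'$ and $\int h=|O'|$, so $\|h\|_2\to0$ as $|O'|\to0$. For every $\varepsilon$,
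$$\nu_\varepsilon(O)\le\|h*f''\|_\infty\le\|h\|_2\,\|f''\|_2 .$$
This proves (8). ∎
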